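# Boundary Criticality of the 3D O(N) Model: Bounds on the Normal Class and the Extraordinary Phase at N = 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** A surface of the critical three-dimensional O($N$) model supports an extraordinary-log phase when a universal number $\alpha$, built from two amplitudes of the normal boundary class, is positive. Simulations and truncated bootstrap calculations give estimates of $\alpha$. The positive boundary bootstrap gives bounds, and under its standard assumptions it has established $\alpha>0$ only up to $N=3$. In this Letter we show that the same assumptions imply $\alpha>0$ for $N=4$, which raises the bound on the critical number of components from $N_c>3$ to $N_c>4$. The new ingredient is an upper bound on the tilt amplitude, which follows from lattice correlation inequalities and involves only the bulk exponent $\eta$. Together with an explicit crossing functional, it gives $\alpha\ge0.23,\ 0.12,\ 0.019$ for $N=2,3,4$.

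---

*Introduction.*—A bulk critical point can be terminated at a surface in several inequivalent ways, each defining a boundary universality class (UC) [1]. For the three-dimensional O($N$) model, Metlitski showed that a strongly coupled surface realizes an extraordinary-log UC for $2\le N<N_c$, with correlations decaying as $(\log {\bf x})^{-q}$ [2]. Both $q$ and $N_c$ are fixed by a parameter $\alpha$ of the normal UC, in which a field is applied to the surface. The phase exists when $\alpha>0$.

Parisen Toldin and Metlitski determined $\alpha=0.300(5)$ for $N=2$ and $\alpha=0.190(4)$ for $N=3$ by Monte Carlo (MC) simulations [3]. Later MC work found $\alpha=0.097(3)$ for $N=4$ (see Table I of Ref. [4]). The truncated bootstrap gives $N_c\approx5$ [5,6], and fuzzy-sphere calculations agree with the MC values for $N=2,3$ [7]. All of these results rely on an extrapolation or a truncation.

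The strongest bound we know of is due to Padayasi, Krishnan, Metlitski, Gruzberg and Meineri [8]. They assumed a gap in the boundary spectrum and, following Ref. [9], positivity of the bulk-channel coefficients. Semidefinite programming then gave $N_c>3$. To reach $N_c>4$ they needed further assumptions on the boundary data.

In this Letter we prove $\alpha>0$ for $N=4$ without those further assumptions. We use information that the crossing equation does not contain: the lattice model is a ferromagnet, and for $N\le4$ it obeys the correlation inequalities of Ginibre [10], Kunz, Pfister and Vuillermot [11], and Dunlop [12]. We also obtain weaker bounds that do not use bulk-channel positivity at all. Every new number below comes from a closed formula.

*Model.*—We consider unit vectors $\vec\phi_i$ with $N=2,3,4$ components on the cubic lattice, with reduced Hamiltonian

$$
{\cal H}=-\beta\sum_{\langle ij\rangle}\vec\phi_i\cdot\vec\phi_j-h\sum_{i:\,z_i=0}\sigma_i . \tag{1}
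$$

Here $\vec\phi=(\vec\varphi,\sigma)$, and $\beta$ is at its critical value. For $h=0$ this is the bulk model. For $h=\infty$ the plane $z=0$ is frozen, and each half space realizes the normal UC.

Correlations are monotonic in $h$ between these two limits. As shown in the Supplemental Material (SM), for any two sites

$$
\langle\sigma_x;\sigma_y\rangle_h\le\langle\varphi^1_x\varphi^1_y\rangle_h\le\langle\varphi^1_x\varphi^1_y\rangle_0,
\qquad
\langle\sigma_x\sigma_y+\varphi^1_x\varphi^1_y\rangle_h\ge2\langle\varphi^1_x\varphi^1_y\rangle_0 . \tag{2}
$$

The semicolon denotes a connected correlation.

*Normal universality class.*—From now on $\vec\phi$ is the unit-normalized continuum field, of dimension $\Delta_\phi=(1+\eta)/2$. Its boundary operator product expansion (OPE) contains the tilt $\rm t$, of dimension 2, and the displacement $\rm D$, of dimension 3:

$$
\sigma=\frac{a_\sigma}{(2z)^{\Delta_\phi}}+b_{\rm D}(2z)^{3-\Delta_\phi}{\rm D}+\dots,\qquad
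\varphi^i=b_{\rm t}(2z)^{2-\Delta_\phi}{\rm t}^i+\dots . \tag{3}
$$

The result of Ref. [2] is

$$
\alpha=\frac{\pi^2s^2-(N-2)}{2\pi},\qquad \pi^2s^2=\frac{a_\sigma^2}{16b_{\rm t}^2},\qquad q=\frac{N-1}{2\pi\alpha}. \tag{4}
$$

For two points at depths $z,z'$, define $\ell$ by $\xi=|x-x'|^2/(4zz')=\sinh^2(\ell/2)$. After multiplication by $(4zz')^{\Delta_\phi}$, we write $G_L(\ell)$ for $\langle\sigma;\sigma\rangle$ and $G_T(\ell)$ for $\langle\varphi^1\varphi^1\rangle$. The corresponding bulk correlator is $G_0=\xi^{-\Delta_\phi}$.

In three dimensions the boundary conformal blocks are elementary [13,14], and

$$
\sinh\ell\;G_{L,T}(\ell)=\sum_{k\in L,T}w_k\,e^{-\mu_k\ell},\qquad
\mu_k=\hat\Delta_k-1,\qquad w_k=\tfrac12\,4^{\hat\Delta_k}b_k^2 . \tag{5}
$$

The set $L$ contains the nonidentity O($N-1$) singlets, and $T$ contains the vectors. The tilt has $(\mu,w)=(1,8b_{\rm t}^2)$ and the displacement has $(\mu,w)=(2,32b_{\rm D}^2)$.

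The bulk OPE of the O($N$) trace reads

$$
G_S\equiv a_\sigma^2+G_L+(N-1)G_T=NG_0\Big[1+\sum_k\lambda_kf_{\Delta_k}(\xi)\Big]. \tag{6}
$$

The sum runs over the scalar O($N$) singlets $\epsilon,\epsilon',\dots$, and the blocks $f_\Delta$ are given in the SM.

We use three assumptions, all of which are made in Ref. [8].

- **(A1)** The scaling limits of Eq. (1) at $h=0$ and $h=\infty$ are the bulk conformal field theory and its reflection-positive normal boundary. In particular, Eqs. (5) and (6) converge and $w_k\ge0$.
- **(A2)** $\hat\Delta_k\ge2$ for $k\in T$, and $\hat\Delta_k\ge3$ for $k\in L$. This is weaker than the gap assumed in Ref. [8].
- **(A3)** $\lambda_k\ge0$ in Eq. (6).

The only numerical input is the bulk spectrum. We take $\eta$ and $\Delta_\epsilon$ from Refs. [15–17], as listed in Table I, and use $\Delta_{\epsilon'}>3.7$ [8].

The inequalities (2) are homogeneous in the field, so under (A1) they pass to the continuum:

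$$
G_L\le G_T\le G_0,\qquad a_\sigma^2+G_L+G_T\ge2G_0 . \tag{7}
$$

*Results.*—We begin with the tilt amplitude. Define

$$
\bar w_\mu=2\cosh\!\Big(\frac{\eta}{2\mu}\Big)\Big(\frac{2e\mu}{\eta}\Big)^{\eta}. \tag{8}
$$

**Result 1.** *Assume (A1) and (A2). For $N=2,3,4$ and all $\ell\ge\eta$,*

$$
\sinh\ell\;G_T\le\bar w_1e^{-\ell},\qquad \sinh\ell\;G_L\le\bar w_2e^{-2\ell}. \tag{9}
$$

*In particular, $8b_{\rm t}^2\le\bar w_1$ and $32b_{\rm D}^2\le\bar w_2$.*

To prove this, note that

$$
\sinh\ell\;G_0=2\cosh(\ell/2)\,[\sinh(\ell/2)]^{-\eta}\le2\cosh(\ell/2)\,(2/\ell)^\eta .
$$

By Eq. (5) and (A2), the function $e^{\ell}\sinh\ell\;G_T$ is nonincreasing, and it is at least $8b_{\rm t}^2$. By Eq. (7), its value at $\ell=\eta$ is at most $\bar w_1$. The same argument applies to $e^{2\ell}\sinh\ell\;G_L$, evaluated at $\ell=\eta/2$.

Numerically, $b_{\rm t}\le0.550$ and $b_{\rm D}\le0.279$. The first bound is within 5% of the MC values $0.525(4)$ and $0.529(3)$ [3]. It also gives

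$$
\pi^2s^2\ge \frac{a_\sigma^2}{2\bar w_1}, \tag{10}
$$

so it remains to bound $a_\sigma$ from below.

**Result 2.** *Assume (A1) and (A2). For $N=2,3,4$, we have $a_\sigma\ge1.98$ and $\pi^2s^2\ge0.81$. For $N=3$, the single additional inequality $G_S\ge3G_0$ at $e^{-\ell}=7/10$ implies $\alpha\ge0.013$.*

Indeed, at $e^{-\ell}=7/10$ we have $\xi=9/280$, and Eqs. (7) and (9) give

$$
a_\sigma^2\ge2\,(280/9)^{\Delta_\phi}-1.92157\,\bar w_1-1.34510\,\bar w_2 . \tag{11}
$$

The right-hand side exceeds $3.928$, $3.933$ and $3.955$ for $N=2,3,4$. For $N=3$, the additional inequality adds $G_0-1.92157\,\bar w_1>1.313$ to the right-hand side. Equation (10) then gives $\pi^2s^2\ge1.086$.

For a plane defect, $\alpha$ is replaced by $\pi s^2-(N-2)/2\pi$ [18]. For $N=3$, Result 2 makes this at least $0.09$. The extraordinary-log phase of the Heisenberg plane defect therefore follows without (A3).

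We now turn to the main result.

**Result 3.** *Assume (A1)–(A3). Then $\alpha\ge0.23$ for $N=2$, $\alpha\ge0.12$ for $N=3$, and $\alpha\ge0.019$ for $N=4$.*

We use the radial variable $\rho=\tanh(\ell/4)$ [19], and set $S=\sinh(\ell/2)$, $K=\cosh(\ell/2)$ and

$$
F_\mu(\rho)=\frac{S^\eta}{K+1}\,e^{-\mu\ell}.
$$

Since $1+\rho^2=2K/(K+1)$, multiplying Eq. (6) by $(1+\rho^2)/G_0$ gives

$$
\frac{a_\sigma^2}{2}\,(F_{-1}-F_1)+\sum_{k\in L}w_kF_{\mu_k}+(N-1)\sum_{k\in T}w_kF_{\mu_k}
=N\Big[1+\rho^2+\sum_pc_p\,\rho^p\Big]. \tag{12}
$$

Each function $(1+\rho^2)f_\Delta$ is a series in $\rho^{\Delta},\rho^{\Delta+2},\dots$ with positive coefficients (see the SM). Hence (A3) implies $c_p\ge0$. The powers that occur are $p=\Delta_\epsilon$ and $p\ge\min(\Delta_\epsilon+2,\Delta_{\epsilon'})$.

We apply the operator $P(\rho\,\partial_\rho)$ to Eq. (12) at $\rho=1/5$, where $e^{-\ell}=4/9$. We choose

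$$
P(p)=(p-p_0)(p-p_1)(p+p_2), \tag{13}
$$

with

$$
(p_0,p_1,p_2)=(1.52,\,3.50,\,0.76),\quad(1.60,\,3.58,\,0.78),\quad(1.67,\,3.65,\,0.80)
$$

for $N=2,3,4$ respectively.

In each case $\Delta_\epsilon<p_0$ and $p_1<\min(\Delta_\epsilon+2,\Delta_{\epsilon'})$. So $P(p)\ge0$ on every power in the sum, and the right-hand side of Eq. (12) is mapped to at least $N\Omega$, where

$$
\Omega=P(0)+P(2)/25 .
$$

On the left-hand side, $F_\mu$ is mapped to $\chi\,(4/9)^\mu\,Q(\mu)$. Here $\chi=\frac{12}{25}\big(\frac5{12}\big)^\eta$, and $Q$ is a cubic polynomial computed in the SM. It is decreasing for $\mu\ge1$ and satisfies $Q(2)<0<Q(1)$.

By (A2), every term in $L$ therefore contributes a nonpositive amount. By Eq. (9), the terms in $T$ obey

$$
\sum_{k\in T}w_k\,(4/9)^{\mu_k}Q(\mu_k)\le Q(1)\sum_{k\in T}w_k\,(4/9)^{\mu_k}\le\tfrac49\,Q(1)\,\bar w_1 .
$$

Collecting these estimates,

$$
\Big[\tfrac98Q(-1)-\tfrac29Q(1)\Big]\,a_\sigma^2\;\ge\;\frac{N\Omega}{\chi}-\tfrac49\,(N-1)\,Q(1)\,\bar w_1 . \tag{14}
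$$

For $N=4$ this reads

$$
2.40687\,a_\sigma^2\ge41.4220-7.03416\,\bar w_1,\qquad \bar w_1=2.39864 .
$$

Thus $a_\sigma^2\ge10.199$, and Eq. (10) gives $\pi^2s^2\ge2.126$. This exceeds $N-2=2$, so $\alpha>0$. For $N=2$ and $N=3$ the same steps give $\pi^2s^2\ge1.466$ and $1.782$. The SM lists all intermediate values and the effect of the uncertainty in the exponents.

*Discussion.*—Our bounds are collected in Table I.

| $N$ | $\eta$ | $\Delta_\epsilon$ | $b_{\rm t}\le$ | $a_\sigma\ge$ | $\alpha\ge$ | $q\le$ | $\alpha$ (MC) |
|---|---|---|---|---|---|---|---|
| 2 | 0.038176(44) | 1.51136(22) | 0.550 | 2.66 | 0.23 | 0.70 | 0.300(5) |
| 3 | 0.03784(5) | 1.5948(2) | 0.550 | 2.93 | 0.12 | 2.7 | 0.190(4) |
| 4 | 0.03624(8) | 1.6634(4) | 0.548 | 3.19 | 0.019 | 26 | 0.097(3) |

**Table I.** Bulk input [15–17], our bounds, and the MC estimates [3,4]. The bounds on $a_\sigma$, $\alpha$ and $q$ use (A3). The bound on $b_{\rm t}$ does not.

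The role of the lattice inequality can be read off from Eq. (12). That equation involves only the sum of the longitudinal and transverse correlators. It allows spectral weight to move from the displacement to the tilt, which lowers $a_\sigma$ and raises $b_{\rm t}$ at the same time. For $N=4$, Eq. (14) gives $\alpha>0$ whenever $\bar w_1<2.486$, and Result 1 supplies $\bar w_1=2.399$.

Two limitations should be noted.

First, our bounds are less precise than the numerical estimates [3–7]. Their value is that they involve no extrapolation or truncation of boundary data. The SM also gives a lattice identity that reduces the errors of Ref. [3], to $\alpha=0.300(3)$ for $N=2$ and $\alpha=0.191(2)$ for $N=3$.

Second, we have not removed (A3) for the boundary problem with $N=3,4$. Without it we reach only $\pi^2s^2\ge0.81$, whereas $N=3$ requires $\pi^2s^2>1$.

Several extensions suggest themselves. Result 2 reduces the case $N=3$ to one inequality for $\langle\vec\phi\cdot\vec\phi\rangle$ at one separation, and it would be useful to prove it. The constraints (7) are linear, so they can be added to any semidefinite bootstrap of the normal UC. Finally, our proof of Eq. (2) stops at $N=4$, and the case $N=5$, where $\alpha$ is close to zero [5,6], needs a different idea.

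---

---

# Supplemental Material

## Correlation inequalities

In this section we derive Eq. (2). The lemma below is due to Refs. [11,12], and we include its proof for completeness.

Split $\mathbb R^N=U\oplus V$ into orthogonal subspaces of dimension 1 or 2. Choose unit vectors $e_U\in U$ and $e_V\in V$, and let $u_i,v_i$ be the projections of $\vec\phi_i$. On a finite lattice, take ferromagnetic couplings and fields $h_ie_U+k_ie_V$ with $h_i,k_i\ge0$. We call $e_U\cdot u_i$ and $u_i\cdot u_j$ the $U$-observables, and define $V$-observables in the same way.

**Lemma.** *If $A,A'$ are $U$-observables and $B$ is a $V$-observable, then $\langle A;A'\rangle\ge0$ and $\langle A;B\rangle\le0$.*

*Proof.* Write $u_i=r_i\hat u_i$ and $v_i=r_i'\hat v_i$, with $r_i'=(1-r_i^2)^{1/2}$. At fixed $r$, the unit vectors $\hat u$ and $\hat v$ form two independent Ising or plane-rotator ferromagnets. The first has couplings $\beta r_ir_j$ and fields $h_ir_i$, and we call its partition function $Z_U$.

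Ginibre's inequalities [10] state that, in such a ferromagnet, the observables $e_U\cdot\hat u_i$ and $\hat u_i\cdot\hat u_j$ have nonnegative means and nonnegative covariances. Differentiating with respect to the $r_i$ gives two consequences:

1. The conditional mean $E[A|r]$ is nondecreasing in each $r_i$.
2. $\partial_{r_i}\partial_{r_j}\ln Z_U\ge0$ for $i\ne j$.

The same statements hold for $V$ in the variables $r'$. Since $r_i'$ is a decreasing function of $r_i$, the mean $E[B|r]$ is nonincreasing in each $r_i$. For the same reason $\partial_{r_i}\partial_{r_j}\ln Z_V\ge0$, because the two negative factors $dr'/dr$ multiply.

The distribution of $r$ has density $Z_UZ_V$ with respect to a product measure, so it satisfies the FKG condition [20]. Increasing functions of $r$ are then positively correlated. Now decompose

$$
\langle A;Y\rangle=E\big[{\rm Cov}(A,Y|r)\big]+{\rm Cov}\big(E[A|r],E[Y|r]\big). \tag{S.1}
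$$

For $Y=A'$ both terms are nonnegative. For $Y=B$ the first term vanishes and the second is nonpositive. ∎

For the model (1), we have $\partial_h\langle Y\rangle=\sum_{z_i=0}\langle Y;\sigma_i\rangle$. Let $e_N$ be the direction of $\sigma$ and $e_1$ the direction of $\varphi^1$. We apply the lemma three times.

1. Take $e_U=e_N$. By O($N-1$) symmetry, $\langle v_x\cdot v_y\rangle=(\dim V)\,\langle\varphi^1_x\varphi^1_y\rangle$. This is nonincreasing in $h$.
2. Take $U={\rm span}(e_N,e_1)$ and $e_U=e_N$. Then $\langle\sigma_x\sigma_y+\varphi^1_x\varphi^1_y\rangle$ is nondecreasing in $h$. For $N=2$ this is Ginibre's inequality itself.
3. Take $e_{U,V}=(e_N\pm e_1)/\sqrt2$, and assign the remaining $N-2$ directions to $U$ and $V$, at most one to each. The field on the plane is then $h_i=k_i=h/\sqrt2\ge0$. Mixed terms vanish by the symmetry $\varphi^1\to-\varphi^1$, so

$$
0\ge\langle e_U\cdot u_x;\,e_V\cdot v_y\rangle=\tfrac12\big[\langle\sigma_x;\sigma_y\rangle-\langle\varphi^1_x\varphi^1_y\rangle\big].
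$$

Together these give Eq. (2) on any finite lattice with free outer boundaries. The inequalities persist as $h\to\infty$ and in the thermodynamic limit.

## Conformal blocks

The blocks are given in Ref. [13]. In three dimensions the boundary block is

$$
\xi^{-\hat\Delta}\,{}_2F_1\big(\hat\Delta,\hat\Delta-\tfrac12;2\hat\Delta-1;-1/\xi\big)
=\frac{4^{\hat\Delta}}{2}\,\frac{e^{-(\hat\Delta-1)\ell}}{\sinh\ell}, \tag{S.2}
$$

which gives Eq. (5). The bulk block is

$$
f_\Delta=\xi^{\Delta/2}\,{}_2F_1\big(\tfrac\Delta2,\tfrac\Delta2;\Delta-\tfrac12;-\xi\big).
$$

Let $v=\tanh(\ell/2)=2\rho/(1+\rho^2)$. A Pfaff transformation gives

$$
f_\Delta=v^\Delta\,{}_2F_1\big(\tfrac{\Delta-1}{2},\tfrac\Delta2;\Delta-\tfrac12;v^2\big).
$$

We then use the quadratic transformation

$$
{}_2F_1\Big(\tfrac a2,\tfrac{a+1}2;a-b+1;\tfrac{4y}{(1+y)^2}\Big)=(1+y)^a\,{}_2F_1(a,b;a-b+1;y)
$$

with $a=\Delta-1$, $b=\frac12$ and $y=\rho^2$. The result is

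$$
(1+\rho^2)f_\Delta=(2\rho)^\Delta\,{}_2F_1\big(\Delta-1,\tfrac12;\Delta-\tfrac12;\rho^2\big). \tag{S.3}
$$

All coefficients of this series are positive for $\Delta>1$, as used in Eq. (12).

The sums in Eq. (12) are Dirichlet series with nonnegative coefficients, in $\ell$ on the left and in $\ln(1/\rho)$ on the right. They converge for $0<\rho<1$, so they may be differentiated term by term.

## Evaluation of the functional

Let $\theta=\rho\,\partial_\rho$. Then $\theta\ell=2S$, $\theta S=SK$ and $\theta K=S^2$. With $x=2\mu S$, define

$$
\begin{aligned}
A&=\theta\ln F_\mu=1-(1-\eta)K-x,\\
B&=\theta A=-(1-\eta)S^2-Kx,\\
C&=\theta B=-2(1-\eta)S^2K-(K^2+S^2)\,x .
\end{aligned} \tag{S.4}
$$

Write $P(p)=p^3+q_2p^2+q_1p+q_0$. Then $P(\theta)F_\mu=Q\,F_\mu$, where

$$
Q=A^3+3AB+C+q_2(A^2+B)+q_1A+q_0 . \tag{S.5}
$$

At $\rho=1/5$ we have $S=5/12$, $K=13/12$ and $x=5\mu/6$. Substituting gives $Q=-x^3+k_2x^2+k_1x+k_0$, with the coefficients in Table S.I.

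| | $N=2$ | $N=3$ | $N=4$ |
|---|---|---|---|
| $q_2$ | −4.26 | −4.40 | −4.52 |
| $q_1$ | 1.5048 | 1.6876 | 1.8395 |
| $q_0$ | 4.0432 | 4.46784 | 4.8764 |
| $k_2$ | −1.13593 | −1.27702 | −1.40222 |
| $k_1$ | 2.03743 | 1.99260 | 1.95089 |
| $k_0$ | 4.34303 | 4.78270 | 5.20234 |
| $Q(\mu=-1)$ | 2.43504 | 2.81408 | 3.18154 |
| $Q(\mu=1)$ | 4.67335 | 4.97768 | 5.27562 |
| $Q(\mu=2)$ | −0.0462 | −0.0732 | −0.0709 |
| $\Omega$ | 3.96371 | 4.39756 | 4.81542 |
| $\chi$ | 0.464223 | 0.464359 | 0.465010 |
| $\frac98Q(-1)-\frac29Q(1)$ | 1.70090 | 2.05969 | 2.40687 |
| $\bar w_1$ | 2.41725 | 2.41403 | 2.39864 |
| $\bar w_2$ | 2.48173 | 2.47786 | 2.45935 |
| $a_\sigma^2\ge$ | 7.088 | 8.607 | 10.199 |
| $\pi^2s^2\ge$ | 1.466 | 1.782 | 2.126 |
| $\alpha\ge$ | 0.2333 | 0.1245 | 0.0200 |

**Table S.I.** Evaluation of Eqs. (8) and (14) at the central values of $\eta$.

In all three cases $k_2<-1$ and $k_1<2.04$. For $x\ge5/6$, therefore,

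$$
dQ/dx=-3x^2+2k_2x+k_1<0 .
$$

So $Q$ decreases for $\mu\ge1$, and it is negative for all $\mu\ge2$.

Finally we consider the uncertainty of the input. The dimension $\Delta_\epsilon$ enters only through the condition $p_0-0.02\le\Delta_\epsilon\le p_0$. This holds with a margin of more than ten error bars for each $N$.

For the dependence on $\eta$ at $N=4$, Eqs. (8) and (S.5) give

$$
\partial_\eta\ln\bar w_1\simeq4.01,\qquad \partial_\eta Q\simeq3.25x^2+6.04x+1.46 .
$$

The bound on $\alpha$ then has slope $\simeq-1.7$ in $\eta$. Increasing $\eta$ by $5\times10^{-4}$, about six error bars, leaves $Q(2)<-0.05$ and $\alpha\ge0.019$. For $N=2,3$ the slope is smaller in magnitude.

## A lattice identity for the tilt normalization

In this section we sharpen the MC estimates of Ref. [3] using its published fits. That work applies a finite field $h_s$ on an open surface and measures three lattice amplitudes:

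$$
\langle\sigma(z)\rangle\simeq M_\sigma z^{-\Delta_\phi},\qquad
\langle\vec\varphi(0)\cdot\vec\varphi(0,z)\rangle\simeq M_\varphi z^{-2-\Delta_\phi},\qquad
\langle\vec\varphi({\bf x})\cdot\vec\varphi(0)\rangle\simeq{\cal N}_\varphi{\bf x}^{-4}.
$$

In terms of these, $s^2=(N-1)M_\sigma^2{\cal N}_\varphi/(\pi M_\varphi)^2$.

A global rotation in the $(\sigma,\varphi^1)$ plane changes only the surface-field term of the Hamiltonian. Hence

$$
\langle\sigma(z)\rangle=h_s\sum_{{\bf x}\in{\rm surface}}\langle\varphi^1({\bf x})\,\varphi^1(0,z)\rangle . \tag{S.6}
$$

This is the lattice form of the Ward identity of Refs. [2,8].

At large $z$, conformal invariance fixes the ${\bf x}$ dependence of the summand to be $z^4/({\bf x}^2+z^2)^2$, whose integral is $\pi z^2$. Therefore

$$
M_\varphi=\frac{(N-1)M_\sigma}{\pi h_s},\qquad s^2=\frac{h_s^2\,{\cal N}_\varphi}{N-1}. \tag{S.7}
$$

For $N=2,3$, Ref. [3] uses $h_s=0.763125$ and $0.963179$, and finds $M_\sigma=0.7540(3)$ and $0.7062(2)$. The first relation then predicts $M_\varphi=0.3145(1)$ and $0.4668(1)$. The measured values are $0.3146(8)$ and $0.4674(8)$.

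The second relation determines $\alpha$ from ${\cal N}_\varphi$ alone. With ${\cal N}_\varphi=0.328(3)$ and $0.481(3)$ [3], it gives $\alpha=0.300(3)$ for $N=2$ and $\alpha=0.191(2)$ for $N=3$.
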